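# Asymptotic expansion and the Druţu–Nowak projection: a short proof without spectral gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Vigolo and Zhang proved that an action is asymptotically expanding if and only if the Druţu–Nowak projection of its warped cone is quasi-local, if and only if that projection is a norm limit of finite propagation operators. For compact spaces, this characterises when the integral projection belongs to the Roe algebra. We give a short, self-contained proof that uses no exhaustion by expanding domains and no Cheeger inequality. A power of one random walk approximates the averaging projection as a map from $L^2$ to $L^1$. The second-derivative test then supplies a multiplier that turns this into an approximation in operator norm. The measure need not be Radon or quasi-invariant.

## 1. Introduction

### The theorem

Let $\Gamma$ be a countable group with a proper integer-valued length function $\ell$. The balls $B_k=\{\gamma:\ell(\gamma)\le k\}$ are finite and symmetric. Let $\Gamma$ act by homeomorphisms on a metric space $(X,d)$ of diameter at most $2$, and let $\nu$ be a Borel probability measure on $X$. Subsets of measure spaces are always measurable, and we write $SA=\bigcup_{s\in S}sA$.

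The action is *asymptotically expanding* if for every $\alpha\in(0,\frac12]$ there are $c>0$ and $k\in\mathbb N$ such that
$$\nu(B_kA)>(1+c)\nu(A)\qquad\text{whenever }\alpha\le\nu(A)\le\tfrac12 .$$

For $t\ge1$, the *warped distance* $d_t(x,y)$ is the infimum of the costs of finite chains from $x$ to $y$. Here a *step* $z\to z'$ costs $t\,d(z,z')$ and a *jump* $z\to\gamma z$ costs $\ell(\gamma)$. Thus $d_t$ is the largest metric with $d_t\le td$ and $d_t(x,\gamma x)\le\ell(\gamma)$. It is nondecreasing in $t$.

Let $I$ be either $[1,\infty)$ with Lebesgue measure, or an infinite subset of $\mathbb N=\{1,2,\dots\}$ with counting measure. The *warped cone* is $\mathcal O=X\times I$, with the product measure and the metric
$$d_\Gamma\big((x,t),(y,u)\big)=d_{\min(t,u)}(x,y)+|t-u|.$$
The choices $I=[1,\infty)$, $\mathbb N$ and $\{2^n\}$ give the unified, integral and sparse warped cones.

Let $Pf=\int f\,d\nu$ be the projection of $L^2(X,\nu)$ onto the constants. The *Druţu–Nowak projection* is $G=P\otimes1$ on $L^2(\mathcal O)=L^2(X)\otimes L^2(I)$.

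A bounded operator $T$ on $L^2(\mathcal O)$:

- has *finite propagation* if there is $R$ such that $\chi_ET\chi_F=0$ whenever $d_\Gamma(E,F)>R$;
- is *quasi-local* if for every $\varepsilon>0$ there is $R$ such that $\|\chi_ET\chi_F\|<\varepsilon$ whenever $d_\Gamma(E,F)>R$;
- is a *ghost* if, for every $R$, $\|T\chi_{B(z,R)}\|\to0$ as $z$ leaves every bounded set.

Suppose that $X$ is compact and $\nu$ is non-atomic with full support. Then the *Roe algebra* $C^*(\mathcal O)$ is the norm closure of the finite propagation operators $T$ that are *locally compact*, meaning that $fT$ and $Tf$ are compact for all $f\in C_0(\mathcal O)$.

**Theorem 1.** *The following are equivalent:*

*(a) the action is asymptotically expanding;*

*(b) $G$ is quasi-local;*

*(c) $G$ is a norm limit of finite propagation operators.*

*Suppose also that $X$ is compact, $\nu$ is non-atomic with full support, and $I\subseteq\mathbb N$. Then $G$ is a non-compact ghost, and (a)–(c) are equivalent to:*

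*(d) $G\in C^*(\mathcal O)$.*

For $\nu$ Radon and quasi-invariant, this is the main theorem of Li, Vigolo and Zhang [LVZ2, Theorems E and F].

### Previous proofs

For measure-preserving actions with spectral gap, Druţu and Nowak [DN] proved (c) and the ghost property, and Sawicki [S] proved (d). An asymptotically expanding action need not have a spectral gap, and this makes (a)⇒(c) the difficult implication. The proof in [LVZ2] has five stages.

1. Exhaust $X$ by domains of expansion, using the structure theory of [LVZ1].
2. Refine the exhaustion so that the relevant Radon–Nikodym derivatives are bounded.
3. Build a reversible Markov kernel and a new measure on each domain, and compare vertex expansion with edge expansion.
4. Obtain a spectral gap from the Cheeger inequality of Lawler and Sokal [LS].
5. Transfer the spectral projections back to $L^2(X,\nu)$ and pass to the limit.

The discrete analogues [KLVZ, LŠZ] also rest on exhaustion by expanders. Lu, Wang and Zhang [LWZ] streamlined the argument and extended it to groupoids, keeping this outline. So does the recent quantitative treatment of the discrete case by Zhang and Zhu [ZZ]. De Laat, Vigolo and Winkel [dLVW] point out that one can instead start from the spectral gap theorems of [M, HMV]. Each of these routes first produces some form of spectral gap.

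### What is new

We replace all five stages by Lemmas 3 and 4 below. Their proofs use only the Hahn decomposition, functional calculus, the second-derivative test and weak\* compactness. They give an explicit approximation bound (Theorem 2) that involves no Radon–Nikodym derivatives. Theorem 1 also drops the hypotheses that $\nu$ be quasi-invariant and Radon. No result from the papers above is used. In particular, their structure theorems are bypassed, not reproved.

The ingredients have classical antecedents. Lemma 3 is a weak Poincaré estimate, in the spirit of [A, RW], for a walk with Metropolis weights. Lemma 4 is a form of the little Grothendieck theorem (see [P]), for which we give a direct calculus proof. Grothendieck-type theorems have been used to obtain spectral bounds for graphs after discarding a few vertices [ACHKRS, LLV]. To my knowledge, these ideas have not previously been applied to Theorem 1. The routine passage between $X$ and $\mathcal O$ in Section 3 follows [DN, S, LVZ2], with some shortcuts.

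## 2. Approximating the averaging projection

In this section $(X,\nu)$ is any probability space, and $S=S^{-1}$ is a finite set of measurable bijections of $X$ containing the identity.

An operator on $L^2=L^2(X,\nu)$ is *supported on $S$* if it maps $L^2(A)$ into $L^2(SA)$ for every $A$. A product of $n$ such operators is supported on $S^n$. Multiplying by a bounded function does not enlarge the support.

**Theorem 2.** *Let $\alpha>0$, and suppose that*
$$SA\cap C\ne\emptyset\qquad\text{whenever }\nu(A),\nu(C)\ge\alpha. \tag{1}$$
*Put $n=\lceil |S|/\alpha^2\rceil$. Then some operator supported on $S^n$ is within $6\alpha^{1/4}$ of $P$ in operator norm.*

We use real scalars in this section, since complexification preserves norms and supports of operators on $L^2$.

**Lemma 3.** *Under the hypotheses of Theorem 2, there is a contraction $T$ supported on $S^n$ such that*
$$\|(T-P)f\|_1\le6\sqrt\alpha\,\|f\|_2\qquad(f\in L^2).$$

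*Proof.* For $s\in S$, let $\mu_s$ be the minimum of the measures $E\mapsto\nu(E)$ and $E\mapsto\nu(sE)$. If $s$ preserves $\nu$, this is just $\nu$. In general, the Hahn decomposition gives a set $X_s$ such that
$$\mu_s(E)=\nu(E\cap X_s)+\nu\big(s(E\setminus X_s)\big)\le\min\{\nu(E),\nu(sE)\}. \tag{2}$$
Both $f$ and $f\circ s$ therefore have norm at most $\|f\|_2$ in $L^2(\mu_s)$. Hence
$$\langle\Delta f,h\rangle=\sum_{s\in S}\int\big(f(x)-f(sx)\big)\big(h(x)-h(sx)\big)\,d\mu_s(x)$$
defines an operator on $L^2$ with $0\le\Delta\le4|S|$ and $\Delta1=0$. If $f$ vanishes off $A$ and $h$ vanishes on $SA$, then every integrand vanishes. So $\Delta$ is supported on $S$, and
$$T=\Big(1-\frac{\Delta}{4|S|}\Big)^n$$
is a self-adjoint contraction, supported on $S^n$, with $T1=1$.

Let $\|f\|_2\le1$ and put $g=(T-P)f=T(f-Pf)$. Then $\|g\|_2\le1$, $\int g\,d\nu=0$, and
$$\langle\Delta g,g\rangle\le4|S|\max_{0\le\lambda\le1}\lambda(1-\lambda)^{2n}\le\frac{2|S|}{n}\le2\alpha^2. \tag{3}$$

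Put $a=\sqrt{2\alpha}$ and suppose that $\|g\|_1>4a$. Let $A=\{g>a\}$ and $C=\{g<-a\}$. By Cauchy–Schwarz,
$$2a<\tfrac12\|g\|_1=\int g^+\,d\nu\le a+\sqrt{\nu(A)}.$$
Thus $\nu(A)>2\alpha$, and likewise $\nu(C)>2\alpha$.

On $E_s=A\cap s^{-1}C$ we have $(g(x)-g(sx))^2\ge8\alpha$, so (3) gives $\sum_s\mu_s(E_s)\le\alpha$. For each $s$, delete $E_s\cap X_s$ from $A$ and delete $s(E_s\setminus X_s)$ from $C$. By (2), the remaining sets $A'$ and $C'$ both have measure greater than $\alpha$. But every pair $(x,sx)\in A\times C$ has lost an endpoint, so $SA'\cap C'=\emptyset$. This contradicts (1). Hence $\|g\|_1\le4a\le6\sqrt\alpha$. ∎

The next lemma converts an $L^1$ bound into an $L^2$ bound. The idea is that $\int\log\cosh u\,d\nu$ is bounded by the $L^1$ norm of $u$, while its Hessian is a weighted $L^2$ inner product.

**Lemma 4.** *Let $\varepsilon>0$, and let $K\colon L^2\to L^2$ be a linear map with $\|Kf\|_1\le\varepsilon\|f\|_2$ for all $f$. Then there is a measurable $w\colon X\to[0,1]$ such that $\int(1-w)\,d\nu\le2\varepsilon$ and*
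$$\int w\,(Kh)^2\,d\nu\le\varepsilon\|h\|_2^2\qquad(h\in L^2). \tag{4}$$

*Proof.* The functions $0\le w\le1$ with $\int(1-w)\,d\nu\le2\varepsilon$ form a weak\* compact subset of $L^\infty$. For each $h$, inequality (4) is a weak\* closed condition on $w$. So it suffices to satisfy (4) for all $h$ in a given finite-dimensional subspace $V\subseteq L^2$.

Consider the continuous function
$$\Phi(f)=\int\log\cosh(Kf)\,d\nu-\frac\varepsilon2\|f\|_2^2\qquad(f\in V).$$
We have $\Phi(0)=0$. Since $\log\cosh u\le|u|$, we have $\Phi(f)<0$ when $\|f\|_2>2$. Therefore $\Phi$ attains its maximum over $V$ at some $f_0$ with $\|f_0\|_2\le2$.

Put $w=1-\tanh^2(Kf_0)$. Since $\tanh^2u\le|u|$,
$$\int(1-w)\,d\nu\le\|Kf_0\|_1\le2\varepsilon .$$
The first two derivatives of $\log\cosh$ are $\tanh$ and $1-\tanh^2$. Both are bounded, so we may differentiate twice under the integral. For $h\in V$, maximality gives
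$$0\ge\frac{d^2}{d\tau^2}\Big|_{\tau=0}\Phi(f_0+\tau h)=\int w\,(Kh)^2\,d\nu-\varepsilon\|h\|_2^2 .\qquad∎$$

*Proof of Theorem 2.* Take $T$ from Lemma 3, and apply Lemma 4 with $K=T-P$ and $\varepsilon=6\sqrt\alpha$. The operator $wT$ is supported on $S^n$. Using $w^2\le w$, $(1-w)^2\le1-w$ and $\|(1-w)P\|=\|1-w\|_2$, we get
$$\|wT-P\|\le\|w(T-P)\|+\|(1-w)P\|\le\sqrt\varepsilon+\sqrt{2\varepsilon}\le6\alpha^{1/4}.\qquad∎$$

## 3. Proof of Theorem 1

We need one observation about the warped metrics. Convergence in $X$ always refers to $d$.

**Lemma 5.** *Let $k\in\mathbb N$. If $t_j\to\infty$, $x_j\to x$ and $d_{t_j}(x_j,y_j)<k+1$, then a subsequence of $(y_j)$ converges to a point of $B_kx$.*

*Proof.* Choose chains from $x_j$ to $y_j$ of cost less than $k+1$. The nontrivial jumps of each chain form a list $\gamma_1,\dots,\gamma_m$ with $\sum\ell(\gamma_i)\le k$. There are finitely many such lists, so along a subsequence the list is constant. The steps have total $d$-length less than $(k+1)/t_j$, which tends to $0$. By continuity of the $\gamma_i$, we get $y_j\to\gamma_m\cdots\gamma_1x$ along this subsequence. ∎

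We compare (a)–(c) with the following condition.

> $(*)$ For every $\alpha\in(0,\frac12]$ there is $k$ such that $B_kA\cap C\neq\emptyset$ whenever $\nu(A),\nu(C)\ge\alpha$.

**(a)⇒$(*)$.** Take $c$ and $k$ for $\alpha$ as in (a), and choose $m$ with $(1+c)^m\alpha>\frac12$. Iterating the expansion inequality shows that $\nu(B_{mk}A)>\frac12$ whenever $\nu(A)\ge\alpha$. If also $\nu(C)\ge\alpha$, then $B_{mk}A$ meets $B_{mk}C$, so $B_{2mk}A$ meets $C$.

**$(*)$⇒(a).** Take $k$ for $\alpha/2$ as in $(*)$. If $\alpha\le\nu(A)\le\frac12$, then $X\setminus B_kA$ has measure less than $\alpha/2\le\frac14$. Hence $\nu(B_kA)>\frac34\ge\frac32\nu(A)$.

**$(*)$⇒(c).** By Theorem 2, $P$ is a norm limit of operators $W$, each supported on some ball $B_m$. It suffices to show that $W\otimes1$ has finite propagation. If $d_\Gamma(E,F)>m$, then the slices of $E$ and $F$ at each level $t$ satisfy $E_t\cap B_mF_t=\emptyset$. So $\chi_{E_t}W\chi_{F_t}=0$ for all $t$, and Fubini's theorem gives $\chi_E(W\otimes1)\chi_F=0$.

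**(c)⇒(b).** If $T$ has finite propagation, then $\|\chi_EG\chi_F\|\le\|G-T\|$ whenever $E$ and $F$ are far enough apart.

**(b)⇒$(*)$.** Since $\chi_AP\chi_C$ is the operator $f\mapsto\langle f,\chi_C\rangle\chi_A$,
$$\|\chi_AP\chi_C\|=\sqrt{\nu(A)\nu(C)}. \tag{5}$$
Choose $k\in\mathbb N$ such that $\|\chi_EG\chi_F\|<\alpha/2$ whenever $d_\Gamma(E,F)>k$. Suppose that $\nu(A),\nu(C)\ge\alpha$ and $B_kA\cap C=\emptyset$.

Every finite Borel measure on a metric space is inner regular with respect to closed sets. So there is a closed $C'\subseteq C$ with $\nu(C')\ge\alpha/2$. The sets
$$A^{(t)}=\{x\in A:d_t(x,C')\ge k+1\}$$
increase with $t$. Their union is $A$, by Lemma 5 applied to constant sequences $x_j=x$. Fix $t$ with $\nu(A^{(t)})\ge\alpha/2$, and a set $L\subseteq I\cap[t,\infty)$ of measure one. Then $E=A^{(t)}\times L$ and $F=C'\times L$ are at distance at least $k+1$. By (5), $\|\chi_EG\chi_F\|\ge\alpha/2$, a contradiction.

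Thus (a)–(c) are equivalent. Now assume the additional hypotheses of the theorem.

**(c)⇔(d).** The implication (d)⇒(c) holds by definition. For the converse, partition $X$, for each $t\in I$, into finitely many Borel sets of $d$-diameter at most $1/t$. Let $Q_t$ be the orthogonal projection onto the span of their indicator functions.

The projection $Q=\bigoplus_tQ_t$ has propagation at most $1$. It is locally compact, because each $Q_t$ has finite rank and a compact set meets only finitely many levels. Also $QGQ=G$, because $Q_t1=1$. If $T_j\to G$ and each $T_j$ has finite propagation, then the operators $QT_jQ$ are locally compact, have finite propagation, and converge to $G$.

**$G$ is a non-compact ghost.** It is a projection of infinite rank, so it is not compact. By (5), $\|G\chi_E\|=\sup_{u\in I}\nu(E_u)^{1/2}$. Fix $k\in\mathbb N$ and put
$$D_t(x)=\{y\in X:d_t(x,y)\le k\}.$$
For $t\ge k+1$, every slice of the $k$-ball about $(x,t)$ lies in $D_{t-k}(x)$. So it suffices to show that $\sup_x\nu(D_t(x))\to0$ as $t\to\infty$.

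Otherwise there are $\delta>0$, $t_j\to\infty$ and $x_j\in X$ with $\nu(D_{t_j}(x_j))\ge\delta$. By compactness we may assume that $x_j\to x$. The finite set $B_kx$ is null, so it has an open neighbourhood $U$ with $\nu(U)<\delta$. Choosing $y_j\in D_{t_j}(x_j)\setminus U$ contradicts Lemma 5. This completes the proof of Theorem 1. ∎

## 4. Complements

**Other equivalent conditions.** The body of [LVZ2] lists three further conditions, all covered by the proof above.

- Approximability of $P$ by operators supported on finite subsets of $\Gamma$ is the intermediate step in $(*)$⇒(c).
- Dynamical quasi-locality of $P$ says that $\sup\{\|\chi_AP\chi_C\|:\nu(B_kA\cap C)=0\}\to0$ as $k\to\infty$. By (5), this restates $(*)$.
- Quasi-locality of $P$ for the metrics $d_t$, uniformly in $t$, follows from (b) by taking products with $L$. It is all that the proof of (b)⇒$(*)$ uses.

**The coarse Baum–Connes conjecture.** For an asymptotically expanding action, Theorem 1 with $I=\{2^n\}$ gives a non-compact ghost projection in the Roe algebra of the sparse warped cone. This is the only use of asymptotic expansion in the counterexamples of [LVZ2, Theorem G]. The rest of that application is the trace argument of Higson, Willett–Yu and Sawicki, which we leave unchanged.

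**Asymptotic expanders.** Theorem 2 also covers the discrete setting.

**Corollary 6.** *Let $Z$ be a finite metric space whose closed $R$-balls have at most $N$ points, and let $H$ be a Hilbert space. Let $p$ be a rank-one projection on $\ell^2(Z;H)$ such that $\|\chi_Ap\chi_C\|<\alpha$ whenever $d(A,C)>R$. Then $p$ is within $6\alpha^{1/4}$ of a finite-rank operator of propagation at most $R\lceil2N/\alpha^2\rceil$.*

*Proof.* Let $\xi$ be a unit vector in the range of $p$, and put $\nu(\{z\})=\|\xi(z)\|^2$. The isometry $J\colon L^2(Z,\nu)\to\ell^2(Z;H)$, $Jf=f\xi$, intertwines multiplication operators, and $JPJ^*=p$.

Join distinct points of $Z$ at distance at most $R$. Greedy edge colouring splits this graph into at most $2N-1$ matchings. Let $S$ consist of the corresponding involutions and the identity. By (5), $S$ satisfies (1). If $W$ is the operator given by Theorem 2, then $JWJ^*$ has the required properties. ∎

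The bounds do not depend on $Z$, so they apply block by block on a coarse disjoint union of bounded geometry. This recovers the theorem of [KLVZ, LŠZ] that quasi-local block-rank-one projections belong to the Roe algebra. Zhang and Zhu [ZZ] obtain a better error, linear in $\alpha$, with a propagation bound that depends on the size of balls of a larger radius.
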